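\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}\newcommand{\fY}{\mathfrak{Y}}\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fG}{\mathfrak{G}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Grad}{\mathrm{Grad}}\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\gr}{\mathrm{gr}}\newcommand{\ev}{\mathrm{ev}}\newcommand{\pr}{\mathrm{pr}}
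\newcommand{\Ex}{\mathrm{Ex}}\newcommand{\TS}{\mathrm{TS}}\newcommand{\mov}{\mathrm{mov}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Crit}{Crit}\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the integral isomorphism in Donaldson--Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Kinjo, Park and Safronov that hyperbolic localization preserves the Donaldson--Thomas perverse sheaves of oriented $(-1)$-shifted symplectic stacks. The maps which glue these sheaves and the localization map are instances of one construction, so their compatibility is an equality of two fibre products. The proof uses neither Braden's theorem nor an equivariant derived Darboux theorem, and no orientation sign has to be computed. It also gives unitality, multiplicativity and associativity, and hence the cohomological Hall algebra of a $3$-Calabi--Yau category.
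\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Cohomological Hall algebras}

Kontsevich and Soibelman \cite{KS11} attached an associative algebra to a quiver with potential. Its underlying space is the vanishing cycle cohomology of the stack of representations, and its product comes from short exact sequences. They expected such an algebra for other $3$-Calabi--Yau categories as well. The underlying space was supplied by \cite{BBDJS15,BBBBJ15}, where a perverse sheaf $\varphi_\fX$, the \emph{Donaldson--Thomas (DT) sheaf}, is attached to each oriented $(-1)$-shifted symplectic stack $\fX$. The product was constructed by Kinjo, Park and Safronov \cite{KPS24} and, for projective threefolds, independently by Descombes \cite{Des25}. Our purpose is to give a simpler proof of the two main results of \cite{KPS24}.

\begin{maintheorem}[{\cite[Theorem A]{KPS24}}]\label{A}
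Let $\cC$ be a $3$-Calabi--Yau dg category of finite type with Euler pairing $\chi$. Let $\fM$ be an open substack of its moduli of objects, closed under direct sums and containing $0$ as a closed point. Suppose that $\fM^{\mathrm{cl}}$ is a quasi-separated, $\Theta$-reductive Artin stack with affine stabilizers, and fix strong orientation data. Then the spaces $\cH_\alpha=H^\bullet(\fM_\alpha,\varphi_\fM)$, $\alpha\in\pi_0(\fM)$, carry a unital associative product
\[
\cH_\alpha\otimes\cH_\beta\longrightarrow\cH_{\alpha+\beta}[\chi(\alpha,\beta)].
\]
For a quiver with potential it is the product of Kontsevich and Soibelman.
\end{maintheorem}

The terminology is recalled in \S\ref{sec:hall}.

\subsection*{Hyperbolic localization}

Theorem \ref{A} follows from a statement about the attractor correspondence
\[
\Grad(\fX)=\Map(B\Gm,\fX)\xleftarrow{\ \gr\ }\Filt(\fX)=\Map([\bA^1/\Gm],\fX)\xrightarrow{\ \ev\ }\fX .
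\]
Let $u\colon\Grad(\fX)\to\fX$ forget the grading. The complex $u^*\bL_\fX$ is graded, and its weight zero part is $\bL_{\Grad(\fX)}$ \cite[\S1.2]{HL14}. So a $(-1)$-shifted symplectic form $\omega$ on $\fX$ pulls back to one on $\Grad(\fX)$. An orientation $o$, that is, a square root of $\det\bL_\fX$, gives the orientation $u^\star o=u^*o\otimes\det((u^*\bL_\fX)^{>0})^{-1}$. Let $I_\fX$ be the rank of the positive part of the tangent complex, which is the virtual dimension of $\Filt(\fX)$. The main theorem is the following \emph{integral isomorphism}.

\begin{maintheorem}[{\cite[Theorem B]{KPS24}}]\label{B}
For an oriented $(-1)$-shifted symplectic Artin stack $(\fX,\omega,o)$, quasi-separated and with affine stabilizers, there is a natural isomorphism
\[
\varphi_{\Grad(\fX),u^\star\omega,u^\star o}[I_\fX]\cong\gr_*\ev^!\varphi_{\fX,\omega,o}.
\]
It is unital, multiplicative and associative.
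\end{maintheorem}

As in \cite{KPS24}, we prove it for all d-critical stacks; see Theorem \ref{main}. Its adjoint is a case of Joyce's conjecture on Lagrangian correspondences. The general case is announced in \cite{KKPS25} and plays no role here.

\subsection*{Relation to the earlier proofs}

We keep the outline of \cite{Des22,KPS24,Des25}: construct the isomorphism on critical charts, then glue. In those papers the local isomorphism comes from Braden's theorem \cite{Bra03}, which makes hyperbolic localization commute with vanishing cycles \cite{Ric19}. It is then compared with smooth pullback, with the Thom--Sebastiani isomorphism and with the orientations. In \cite{KPS24} the last comparison rests on a calculus of determinant signs (\S\S2 and 6 and Appendix B there) and on an equivariant Darboux theorem for derived stacks. We make three changes.

\begin{enumerate}
\item A correspondence $W$ between two manifolds with functions, whose left leg is a submersion, induces a map $[W]$ of vanishing cycles, and these maps compose (Lemma \ref{calculus}). Smooth pullback, stabilization by a quadratic form and hyperbolic localization are all of this form. Gluing and associativity each become an equality of fibre products. The invertibility of the localization map is a short flow argument (Proposition \ref{local}).
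\item The orientation signs are multiplicative, so they are governed by three elementary cases. They can be normalized away without being known (Lemma \ref{beta}).
\item To compare with the derived orientation, one needs only that a fibrewise isomorphism of lines is continuous. This holds because a matrix close to $1$ has eigenvalues close to $1$ (Lemma \ref{continuity}).
\end{enumerate}

Several ingredients have precedents. That an isotropic subspace trivializes the vanishing cycles of a quadratic form is a case of dimensional reduction \cite{Dav17}. It is used in \cite[\S\S4.1, 7.3]{KPS24} to treat the quadratic form alone. The fibrewise description of determinant lines follows \cite{Joy15} and \cite[\S6]{KPS24}. Proposition \ref{local} goes back to \cite[Theorem 13]{KS11}, and the vanishing in its proof is an elementary case of Braden's theorem. Lemma \ref{contraction} is the contraction principle of \cite[Appendix C]{DG15}. Lemma \ref{normal} is an analytic form of Joyce's comparison of charts, proved with Tougeron's implicit function trick \cite{Tou68}.

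From \cite{KPS24} we take definitions and normalizations only. We treat perverse sheaves, as Theorem \ref{B} does, and not the motivic refinement of \cite{Des25}.

\begin{NaC}\
\begin{itemize}
\item Stacks are locally of finite presentation over $\bC$. Sheaves have $\bQ$-coefficients and live in the analytic topology, and functors are derived. A complex on a closed subspace is identified with its extension by zero. The dualizing complex of $Z$ is $\bD_Z$.
\item For smooth $h$, the isomorphism $h^*[2\dim h]\cong h^!$ is called \emph{purity}. Even shifts are usually omitted; we count them once, in \S\ref{sec:main}. When taking products we replace $\varphi_\fX$ by $\varphi_\fX[-1]$ wherever the orientation is odd. All our morphisms then have even degree, so shifts cause no signs.
\item Determinant lines are $\mathbb{Z}/2$-graded, are reordered by the Koszul rule, and are restricted to reduced spaces.
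\end{itemize}
\end{NaC}

\section{Vanishing cycles and correspondences}

This section contains the local sheaf theory. No stack structure or orientation is involved in its two main statements.

\subsection{Cohomological correspondences}

Consider a correspondence $Y'\xleftarrow{p}W\xrightarrow{i}Y$ and complexes $F'$ on $Y'$ and $F$ on $Y$. A \emph{class} over $W$ from $F'$ to $F$ is a morphism $z\colon p^*F'\to i^!F$. We recall three standard operations.

\emph{Composition.} Let $z_1$ and $z_2$ be classes over $Y''\leftarrow W_1\to Y'$ and $Y'\leftarrow W_2\to Y$, and let $a,b$ be the projections from $W_1\times_{Y'}W_2$. The composite class is
\[
z_2\circ z_1=b^!z_2\circ\Ex\circ a^*z_1,
\]
where $\Ex\colon a^*i_1^!\to b^!p_2^*$ is the exchange map. Exchange maps respect pasting of Cartesian squares, and are given by purity when $i_1$ or $p_2$ is smooth.

\emph{Pullback.} A morphism $(h',h_W,h)$ from a correspondence $\tilde Y'\leftarrow\tilde W\to\tilde Y$ is \emph{smooth} if its three components are. Purity gives $h_W^*i^!\cong\tilde\imath^!h^*$, so $h_W^*z$ is a class from $h'^*F'$ to $h^*F$. Pullback is transitive and commutes with external products.

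\emph{Restriction to supports.} If $F'$ and $F$ are supported on closed subsets $X'$ and $X$, classes over $W$ are the same as classes over $p^{-1}X'\cap i^{-1}X$. By proper base change, this respects the other operations.

\begin{lem}\label{pullback}
Pullback commutes with composition, provided that $\tilde W_2\to\tilde Y'\times_{Y'}W_2$ is smooth.
\end{lem}

\begin{proof}
We must see that the exchange map of $W_1\to Y'\leftarrow W_2$ pulls back to that of $\tilde W_1\to\tilde Y'\leftarrow\tilde W_2$. First replace $W_1$ by $\tilde W_1$. Next replace $Y'\leftarrow W_2$ by its base change to $\tilde Y'$. Finally replace $\tilde Y'\times_{Y'}W_2$ by $\tilde W_2$. At each step the two Cartesian squares differ by pasting a square with two parallel smooth sides, whose exchange map is purity.
\end{proof}

\subsection{The class of a correspondence}

Let $U$ be a complex manifold with a holomorphic function $f$ which vanishes on its critical set. Put
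\[
Z(U)=\{\operatorname{Re}f\le0\},\qquad P(U)=\bD_{Z(U)}|_{f^{-1}(0)}.
\]
This is the vanishing cycle complex $\varphi_f(\bQ_U[2\dim U])$. It is supported on $\Crit f$, and $P(U)[-\dim U]$ is perverse. For the sum of two functions, the closed inclusion $Z(U)\times Z(U')\subset Z(U\times U')$ induces an associative map
\[
\TS\colon P(U)\boxtimes P(U')\to P(U\times U'),
\]
which is an isomorphism by the Thom--Sebastiani theorem \cite{Mas01}.

Call a correspondence of manifolds $(U',f')\xleftarrow{p}W\xrightarrow{i}(U,f)$ \emph{admissible} if $p$ is a submersion and $f'p=fi$. Then $p^{-1}Z(U')=i^{-1}Z(U)$, so purity gives
\begin{equation}\label{taut}
p^*\bD_{Z(U')}[2\dim p]\cong\bD_{Z(W)}\cong i^!\bD_{Z(U)}.
\end{equation}
Compose this with the map to $i^!P(U)$. Since the target is supported on $\{fi=0\}$, the composite factors uniquely through a class
\[
[W]\colon p^*P(U')[2\dim p]\longrightarrow i^!P(U).
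\]
For example, if $h\colon\tilde U\to U$ is a submersion compatible with the functions, the class of $U\leftarrow\tilde U=\tilde U$ is the usual isomorphism $h^*P(U)\cong P(\tilde U)$.

\begin{lem}\label{calculus}
The classes of admissible correspondences have the following properties.
\begin{enumerate}
\item $[W_2]\circ[W_1]=[W_1\times_{U'}W_2]$.
\item The pullback of $[W]$ along a smooth morphism $\tilde W\to W$ of admissible correspondences, compatible with the functions, is $[\tilde W]$.
\item $\TS$ identifies $[W]\boxtimes[W']$ with $[W\times W']$.
\end{enumerate}
\end{lem}

\begin{proof}
By the uniqueness of the factorization, each identity may be checked after composing with the map $\bD_Z\to P$ on the source. By naturality it then follows from the same identity for the isomorphisms \eqref{taut}. These are purity isomorphisms, and so is the exchange map in (1), because $p_2$ is a submersion. Thus (1) and (2) express the transitivity of purity. Statement (3) expresses that purity is natural and compatible with external products.
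\end{proof}

\subsection{The local isomorphism}

Let $V=V^0\oplus V^{>0}\oplus V^{<0}$ be a representation of $\Gm$, and let $U\subset V$ be a polydisc in homogeneous coordinates. Let $f$ be a function on $U$ as above, invariant under the unit circle. Put $U^0=U\cap V^0$ and $U^+=U\cap(V^0\oplus V^{>0})$. Only monomials of weight zero occur in $f$, so the correspondence $U^0\xleftarrow{p}U^+\xrightarrow{i}U$ is admissible.

\begin{prop}\label{local}
The restriction of $[U^+]\colon p^*P(U^0)\to i^!P(U)$ to $U^0$ is an isomorphism.
\end{prop}

\begin{proof}
It suffices to consider the stalk at a point of $U^0$ where $f=0$, and we move this point to the origin. Away from $f^{-1}(0)$, the set $Z(U)$ is a manifold with boundary. So the fibre of $\bD_{Z(U)}\to P(U)$ is a shift of the sheaf $F$ obtained by extending $\bQ$ by zero from $\{\operatorname{Re}f<0\}$. In view of \eqref{taut}, we must prove that $(i^!F)_0=0$. Since $F_0=0$, this says
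\[
\varinjlim_\epsilon H^\bullet(B_\epsilon\setminus U^+,F)=0,
\qquad B_\epsilon=\{|v_0|,|v_+|,|v_-|<\epsilon\}.
\]

Fix a small $r>0$, let $\Sigma=\{|v_-|=r\}$, and take $\epsilon<r$. Acting by $t\in(0,1)$ shrinks $v_+$ and expands $v_-$. So each point of $B_\epsilon\setminus U^+$ flows inside $U$ to a unique point of $\Sigma$. This defines a submersion $\pi\colon B_\epsilon\setminus U^+\to\Sigma$ whose nonempty fibres are intervals. As $f\pi=f$, the sheaf $F$ is pulled back along $\pi$. Hence
\[
H^\bullet(B_\epsilon\setminus U^+,F)=H^\bullet(\pi(B_\epsilon\setminus U^+),F)
\]
by \cite[Proposition 3.3.9]{KaS90}. These images form a basis of neighbourhoods in $\Sigma$ of the compact sphere $\Sigma\cap V^{<0}$. The limit is therefore the cohomology of $F$ on that sphere. It is zero because $f$ vanishes on $V^{<0}$.
\end{proof}

\section{Stacks of graded and filtered points}

In this section we describe the attractor correspondence in charts. From now until \S\ref{sec:hall}, $\fX$ is a classical quasi-separated Artin stack with affine stabilizers.

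\subsection{Equivariant atlases}\label{ssec:atlas}

Let $T=\Gm^n$ with $n\le2$, and let $\Theta=[\bA^1/\Gm]$. The stacks $\Grad^n(\fX)=\Map(BT,\fX)$ and $\Filt^n(\fX)=\Map(\Theta^n,\fX)$ are algebraic \cite[Proposition 1.1.2]{HL14}. We keep the notation $\gr$, $\ev$, $u$, and write $\sigma$ for the section of $\gr$ given by $\Theta^n\to BT$. A nonzero weight of $T$ is \emph{positive} if its coordinates are all $\ge0$, and \emph{negative} if they are all $\le0$.

An \emph{atlas} is an affine $T$-scheme $X$ with a smooth morphism $[X/T]\to\fX$, not necessarily surjective. We write $q\colon X\to\fX$ for the induced map, $\fg$ for its relative tangent bundle, and $X^0$ and $X^+$ for the fixed locus and the attractor. We use the following facts from \cite[\S\S1.2--1.3, Lemma 4.4.6]{HL14} and \cite[Theorems 1.1 and 4.1]{AHR20}.
\begin{itemize}
\item An atlas induces a smooth morphism $(q^0,q^+,q)$ from $X^0\leftarrow X^+\to X$ to the attractor correspondence, compatible with $\sigma$. Along $X^0$, the relative tangent bundles of $q^0$ and $q^+$ are $\fg^0$ and $\fg^0\oplus\fg^{>0}$.
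\item The maps $q^0$ cover $\Grad^n(\fX)$.
\item A fixed point of a quasi-separated algebraic space with $T$-action has an equivariant affine \'etale neighbourhood.
\end{itemize}
Apply the last fact to $X_1\times_\fX X_2$, whose fixed locus is $X_1^0\times_{\Grad^n(\fX)}X_2^0$. It follows that objects satisfying smooth descent can be defined on $\Grad^n(\fX)$ by giving them on each $X^0$, compatibly with smooth morphisms of atlases.

\begin{lem}\label{contraction}
The natural map $\gr_*\to\sigma^*$ is an isomorphism. Equivalently, $\sigma^*$ gives a bijection
\[
\Hom(\gr^*G,F)\cong\Hom(G,\sigma^*F).
\]
Likewise, if $F$ is an equivariant complex on $X^+$, the germ at a point of $X^0$ of a morphism $\gr^*G\to F$ is determined by its restriction to $X^0$.
\end{lem}

\begin{proof}
For a conic complex on a vector bundle, pushforward to the base agrees with restriction to the zero section. This remains true if the bundle is replaced by a bundle of balls \cite[Corollary 3.7.3, Proposition 3.7.5]{KaS90}. Embedding $X^+$ in a representation gives the last assertion.

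The diagonal action of the monoid $\bA^1$ on $\Theta^n$ gives a map $m\colon\bA^1\times\Filt^n(\fX)\to\Filt^n(\fX)$. It is the identity at $1$, it is $\sigma\circ\gr$ at $0$, and it factors through $\Theta\times\Filt^n(\fX)$. So $m^*F$ is conic, and restriction to $0$ and to $1$ gives a natural map
\[
\varepsilon_F\colon\gr^*\sigma^*F\xleftarrow{\ \sim\ }\pr_*m^*F\longrightarrow F.
\]
Since $\gr\circ m=\gr\circ\pr$ and $m\circ(\id\times\sigma)=\sigma\circ\pr$, both $\varepsilon_{\gr^*G}$ and $\sigma^*\varepsilon_F$ are invertible. Hence the composites of $\sigma^*$ with $h\mapsto\varepsilon_F\circ\gr^*h$, in either order, are bijective.
\end{proof}

\subsection{Equivariant critical charts}

Fix a d-critical structure $s$ on $\fX$ \cite{Joy15}. If $X$ is embedded in a manifold with ideal $J$, then $s$ is represented by a function modulo $J^2$. Being d-critical means that one can locally choose the embedding and the function $f$ so that $X=\Crit f$. For analytic germs, equivariance will refer to the compact torus in $T$, so that we can average.

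\begin{defin}
A \emph{chart} $c=(X,U,f)$ at a point $x\in X^0$ of an atlas consists of a polydisc $U$ in a representation $V$ of $T$, an invariant holomorphic function $f$ on $U$ with $f(0)=0$, and an equivariant isomorphism of germs $(X,x)\cong(\Crit f,0)$ under which $f$ represents $s$. It is \emph{minimal} if $V=T_xX$ and the map $\fg_x\to T_xX$ is zero.
\end{defin}

After translation, a chart is also a chart at every nearby fixed point. The germ of $X^+$ is $X\cap U^+$, since both are the common zeros of the homogeneous functions of the same weights.

Every point of $\Grad^n(\fX)$ has a minimal chart. Indeed, choose homogeneous functions on an atlas which vanish at $x$ and whose differentials form a basis of the dual of the image of $\fg_x\to T_xX$. Their zero locus is an atlas near $x$ for which this map vanishes. By \cite[Proposition 2.43]{Joy15}, near $x$ it is the critical locus of an invariant regular function representing $s$, on a smooth $T$-variety of dimension $\dim T_xX$. Now linearize the action at $x$. We call the resulting minimal charts \emph{algebraic}.

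The derivatives of $f$ in directions of nonzero weight vanish on $U^0$, so $X^0=\Crit(f|_{U^0})$. Thus $u^\star s$ is a d-critical structure on $\Grad^n(\fX)$, with charts $c^0=(X^0,U^0,f)$.

We consider three \emph{moves} on charts.
\begin{enumerate}
\item[(M1)] \emph{Isomorphism}: transport $f$ along an equivariant biholomorphism which is the identity on the analytic space $X$.
\item[(M2)] \emph{Stabilization}: pass to $(X,U\times N,f+\kappa)$, where $\kappa$ is a nondegenerate invariant quadratic form on a representation $N$. It is \emph{even} if $\dim N$ is even.
\item[(M3)] \emph{Inflation}: pass to $(X',U\times R,f)$, where $X'\to X$ is a smooth morphism of atlases, whose germ is identified with the projection $X\times R\to X$ for a representation $R$.
\end{enumerate}
Every smooth morphism of atlases has the form in (M3) near a fixed point: take homogeneous functions whose differentials form a basis of $\Omega_{X'/X}$.

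\begin{lem}\label{normal}
Two charts at the same point of the same atlas are isomorphic to stabilizations of a common chart. If their dimensions have the same parity, the stabilizations can be taken even.
\end{lem}

\begin{proof}
Write $V=K\oplus N$ equivariantly, with $K=\ker\Hess_0f$. Solve $\partial_Nf=0$ by the implicit function theorem, and move the solution to $K$. Taylor's formula gives $f(k,v)=f(k,0)+\kappa(Bv,v)$, where $\kappa=\frac12\Hess_0f|_N$ and $B(k,v)$ is equivariant and self-adjoint with $B(0)=1$. The substitution $v\mapsto B^{1/2}v$ exhibits the chart as a stabilization of one with $V=T_xX$.

Now take two charts with $V=T_xX$. Lifting coordinates and averaging, we may assume that they have the same embedding $X\subset U$. Their functions then satisfy $g-f\in J^2$, where $J=(\partial f)\subset\mathfrak m^2$. Write
\[
g-f=\langle df,a(v)\,df\rangle,\qquad
f(v+h)=f(v)+\langle df,h\rangle+\langle b(v,h)h,h\rangle,
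\]
with $a$ and $b$ equivariant and $b(0,0)=0$. Consider the equation
\[
A+A^{t}\,b(v,A\,df)\,A=a(v)
\]
for $A\colon V^\vee\to V$. At $v=0$ it reads $A=a(0)$. So it has a unique holomorphic solution germ, which is equivariant by uniqueness. The map $\Phi(v)=v+A\,df$ satisfies $f\circ\Phi=g$. It is the identity modulo $J\subset\mathfrak m^2$, hence an isomorphism of charts.

Finally, $\kappa$ pairs opposite weights, so $\dim N\equiv\dim N^0\pmod 2$. If both stabilizations are odd, move a nondegenerate line of weight zero from each into the common chart.
\end{proof}

\section{Orientations and Donaldson--Thomas perverse sheaves}

In this section we localize orientations and compare the result with the charts. We then recall the definition of the DT sheaf.

\subsection{Hessian complexes}

For a point $y$ of $\fX$, put $H_y=\tau^{\ge0}(\bL_\fX|_y)$ and $\cE_y=H_y\oplus H_y^\vee[1]$. A chart gives a complex on $X$ in degrees $[-2,1]$,
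\[
E_c=[\fg\to T_U\xrightarrow{\Hess f}\Omega_U\to\fg^\vee].
\]
It has the standard self-duality $E_c^\vee[1]\cong E_c$ of a derived critical locus, which we normalize to be the identity in negative degrees. The cohomology of a fibre of $E_c$ in degrees $\ge0$ is $H_y$, so the duality identifies its full cohomology with $\cE_y$.

A move either replaces $E_c$ by an isomorphic complex or adds a constant acyclic self-dual complex, and it respects these identifications. So for each weight $w$, the lines $\det\cE^w_y$ form a holomorphic line bundle $\det\cE^w$ on $\Grad^n(\fX)$, equal to $\det E_c^w$ on each chart. For $n=0$ this is Joyce's canonical bundle $\det\cE$. For $n=1$, the \emph{index} $I_\fX=\rank(\cE^\vee)^{>0}$ is locally constant, since on a chart
\begin{equation}\label{index}
I_\fX=\dim V^{>0}-\dim V^{<0}-\rank\fg^{>0}+\rank\fg^{<0}.
\end{equation}

Suppose that $\fX$ is the truncation of a $(-1)$-shifted symplectic stack with cotangent complex $\bL$ and form $\omega$. Then $s$ is, by definition, the restriction of $\omega$ to $\fX$ \cite[Theorem 3.18]{BBBBJ15}; see also the introduction of \cite{KKPS25}. In particular $u^\star s$ underlies $u^\star\omega$. On an algebraic chart, $\omega$ and the standard form of the derived critical locus of $f$ have the same restriction to $X$.

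The form $\omega$ identifies the cohomology of $\bL|_y$ with $\cE_y$, compatibly with weights and dualities. For $n=0$, the determinant of this identification is the usual isomorphism between $\det\bL$ and the canonical bundle.

\begin{lem}\label{continuity}
For each weight $w$, the resulting fibrewise isomorphism $\det(u^*\bL)^w\cong\det\cE^w$ is continuous.
\end{lem}

\begin{proof}
It suffices to prove continuity at the centre $x$ of an algebraic minimal chart. Near $x$, represent $q^*\bL$ by an equivariant complex of vector bundles $L$ whose differentials vanish at $x$. The map to the truncated cotangent complex of the classical stack is an equivariant chain map
\[
\psi\colon L\to[J/J^2\xrightarrow{d}\Omega_U\to\fg^\vee].
\]
Since the differentials vanish at $x$, it is an isomorphism in degrees $0$ and $1$ near $x$. For the same reason, $\omega\colon L^\vee[1]\to L$ is an isomorphism of complexes near $x$. Use $\psi$ in degrees $\ge0$, and then $\omega$ in degrees $<0$, to identify the terms of $L$ with those of $E_c$. The outer differentials then agree.

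At $x$, the component $\psi_{-1}\colon T_U\to J/J^2$ is contraction with the restriction of $\omega$ to $X$. It is therefore $v\mapsto\partial_vf$ at $x$. Since $df\colon T_U\to J/J^2$ is surjective, we can write $\psi_{-1}=df\circ A$, with $A$ equivariant and $A(x)=1$. So the middle differential of $L$ is $\Hess f\circ A$.

At a nearby point $x'\in X^0$, the two middle differentials have the same image. By self-duality they also have the same kernel, namely the annihilator $T_{x'}X$ of that image. Hence $L|_{x'}$ and $E_c|_{x'}$ have the same cycles and boundaries, and the same identification of their cohomology with $\cE$. The fibrewise isomorphism thus differs from the termwise one by the factor
\[
\det\bigl(A(x')\text{ acting on }(V/T_{x'}X)^w\bigr)^{\pm1}.
\]
This determinant is a product of eigenvalues of $A(x')$, so it tends to $1$ as $x'\to x$.
\end{proof}

\subsection{Localizing orientations}\label{ssec:ori}

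A \emph{square root} of a line bundle $K$ is a graded line bundle $\mathcal L$ with an isomorphism $\mathcal L^{\otimes2}\cong K$. Square roots can be tensored, and the automorphisms of a square root are locally $\pm1$. An \emph{orientation} of $\fX$ is a square root $o$ of $\det\cE$.

We use the usual isomorphism $\delta\colon\det(F^\vee[1])\cong\det F$, which is natural in the perfect complex $F$ and compatible with direct sums. For a chart, let $C=[\Omega_U\to\fg^\vee]$. The sequence $C\to E_c\to C^\vee[1]$ and $\delta$ make $\det C$ a square root $o_c$ of $\det E_c$. Conventions in the literature change $\delta$ and $o_c$ by constants raised to a rank. The argument below applies to any such choice, in particular to that of \cite{KPS24}.

The moves act on $o_c$. An isomorphism acts by transport, and an inflation acts through the trivialization of $\det[R^\vee\xrightarrow{\id}R^\vee]$. For an even stabilization we choose a maximal isotropic subspace $\Lambda\subset N$. It trivializes $\det N^\vee$ by $\bigwedge_j(dx_j\wedge dy_j)$, where $\kappa=\sum x_jy_j$ and $\Lambda=\{y=0\}$. These trivializations are compatible with direct sums.

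The \emph{matching locus} is the open substack of $\Grad^n(\fX)$ where every nonzero weight of $\cE$ is positive or negative. For $n=1$ it is everything. On this locus, put $\cE^\mov=\cE^{>0}\oplus\cE^{<0}$. Duality and $\delta$ make $\det\cE^{>0}$ a square root $\nu$ of $\det\cE^\mov$. Define the orientation $u^\star o$ by
\begin{equation}\label{loc}
u^\star o\otimes\nu\cong u^*o .
\end{equation}
The formation of $\nu$ is compatible with direct sums. So $u^\star$ commutes with external products. On the matching locus of $\Grad^2(\fX)$, the two iterated localizations of $o$ are both identified with \eqref{loc}.

In the derived case, Lemma \ref{continuity} identifies $u^\star o$ with the orientation in Theorem \ref{B}, as a topological square root. This is enough, because the DT sheaf depends on an orientation only through the double covers $Q_c$ defined below.

Let $c$ be a chart in which every nonzero weight of $V$ and $\fg$ is positive or negative. On $X^0$ we have $o_c=o_{c^0}\otimes o_c^\mov$, where $o_c^\mov=\det C^\mov$. So $o_c^\mov$ and $\nu=\det E_c^{>0}$ are two square roots of $\det E_c^\mov$.

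\begin{lem}\label{beta}
There are isomorphisms of square roots $\beta_c\colon o_c^\mov\cong\nu$, functorial in the four bundles $T_U^{>0}$, $T_U^{<0}$, $\fg^{>0}$, $\fg^{<0}$ and compatible with direct sums. They commute with isomorphisms, with inflations, and with even stabilizations for which $\Lambda=\Lambda^0\oplus N^{>0}$.
\end{lem}

\begin{proof}
Both square roots are formed termwise from the four bundles, without reference to the differentials. Their underlying lines are identified by
\[
\det E_c^{>0}\cong\det C^{>0}\otimes\det((C^{<0})^\vee[1])\cong\det C^{>0}\otimes\det C^{<0}.
\]
This respects the squaring maps up to a scalar. By functoriality the scalar depends only on the four ranks $r_j$, and by compatibility with direct sums it has the form $\prod a_j^{r_j}$. Rescaling by square roots of the $a_j$ gives an isomorphism $\beta_c$ of square roots. We remain free to multiply it by $\prod\epsilon_j^{r_j}$, with $\epsilon_j=\pm1$.

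Compatibility with (M1) is functoriality. The other moves add an acyclic complex. Its moving part is a direct sum of pieces of three kinds: $N$ is a hyperbolic plane and $\Lambda$ is its positive line; $R$ is a positive line; or $R$ is a negative line. On each piece both square roots are trivialized, so $\beta$ is a sign. Our freedom multiplies these three signs by $\epsilon_1\epsilon_2$, $\epsilon_1\epsilon_3$ and $\epsilon_2\epsilon_4$. So we can make all three equal to $1$.
\end{proof}

We fix this choice once, for all stacks.

\subsection{The DT perverse sheaf}\label{ssec:DT}

Fix an orientation $o$. Call a chart \emph{adapted} if $o_c$ and $o$ have the same parity. This can always be achieved by stabilizing with a line of weight zero. For an adapted chart, let $Q_c$ be the double cover of local isomorphisms $o_c\cong q^*o$.

The DT sheaf is constructed in \cite[Theorem 6.9]{BBDJS15} and \cite[Theorem 4.8]{BBBBJ15}; see \cite[\S4]{Kin22} for stacks with analytic charts. In the normalization of \cite[\S4.2]{KPS24}, it is the perverse sheaf $\varphi_\fX$ equipped with isomorphisms
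\begin{equation}\label{DT}
q^*\varphi_\fX\cong P(U)[-\dim U-\rank\fg]\otimes_{\pm1}Q_c
\end{equation}
on adapted charts, with the following transition maps. A move acts on $Q_c$ as in \S\ref{ssec:ori}. It acts on $P(U)$ by transport for (M1), by smooth pullback for (M3), and, for an even stabilization, by the class
\[
[U\times\Lambda]\colon P(U)\to P(U\times N)
\]
of the correspondence $U\leftarrow U\times\Lambda\to U\times N$. On supports this correspondence is the identity of $X$, so its class is an ordinary morphism.

The last map is usually written differently. One applies $\TS^{-1}$, and then trivializes $P(N)$ by intersecting with the complementary subspace $\{x=0\}$. That trivialization sends $[\Lambda]$ to $1$, since the two complex subspaces meet transversally in a point. So the two descriptions agree by Lemma \ref{calculus}(3).

On a product chart, $\TS$ and $o_c\boxtimes o_{c'}=o_{c\times c'}$ give an isomorphism
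\begin{equation}\label{TS}
\varphi_\fX\boxtimes\varphi_\fY\cong\varphi_{\fX\times\fY}.
\end{equation}
Every transition map is the class of a correspondence. So Lemma \ref{calculus}(3) shows that \eqref{TS} commutes with the moves in either factor. By Lemma \ref{normal} it is globally defined, and it is associative because $\TS$ is.

\section{Proof of the main theorem}\label{sec:main}

We now prove the d-critical form of the integral isomorphism. By \S\ref{ssec:ori} it implies Theorem \ref{B}.

Each ordering of the two coordinates of $\Gm^2$ gives a map
\begin{equation}\label{segal}
\Filt^2(\fX)\to\Filt(\Grad(\fX))\times_{\Grad(\fX)}\Filt(\fX).
\end{equation}
To state associativity, let $\fG$ be any open substack of the matching locus over which both maps are isomorphisms. In fact the whole matching locus qualifies (\cite[\S5.4]{KPS24}; see also \cite{BHIK25}), and the statement in \cite{KPS24} is this case. Our proofs do not use that fact.

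\begin{thm}\label{main}
Let $(\fX,s,o)$ be an oriented d-critical stack, quasi-separated and with affine stabilizers. There is a natural class
\[
z_\fX\colon\gr^*\varphi_{\Grad(\fX),u^\star s,u^\star o}[I_\fX]\longrightarrow\ev^!\varphi_{\fX,s,o}
\]
whose adjoint $\zeta_\fX\colon\varphi_{\Grad(\fX)}[I_\fX]\to\gr_*\ev^!\varphi_\fX$ is an isomorphism. It has the following properties.
\begin{itemize}
\item \textup{(Unitality)} Where $\cE$ has only weight zero, $\zeta_\fX$ is the tautological isomorphism $\varphi_{\Grad(\fX)}\cong u^*\varphi_\fX$. In particular, its pullback along any section of $u$ is the identity.
\item \textup{(Multiplicativity)} Under \eqref{TS}, we have $z_{\fX\times\fY}=z_\fX\boxtimes z_\fY$.
\item \textup{(Associativity)} The two classes $z_\fX\circ z_{\Grad(\fX)}$ on $\Filt^2(\fX)|_\fG$ obtained from \eqref{segal} are equal.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Construction on a chart.} Let $c$ be an adapted chart for $T=\Gm$. Then $c^0$ is adapted to $u^\star o$. Tensoring with $\beta_c$ and using \eqref{loc} gives an isomorphism $\gamma_c\colon Q_{c^0}\cong Q_c|_{X^0}$, which extends uniquely to the germ of $X^+$. Put
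\[
z_c=[U^+]\otimes\gamma_c .
\]
By \eqref{DT} and restriction to supports, this is the germ of a class over $X^0\leftarrow X^+\to X$, from $q^{0*}\varphi_{\Grad(\fX)}$ to $q^*\varphi_\fX$.

Purity gives $q^{+*}\ev^!\cong\ev^!q^*[2\rank\fg^{<0}]$, and $[U^+]$ involves the shift $2\dim V^{>0}$. So Proposition \ref{local} says that $\sigma^*z_c$ is an isomorphism
\begin{equation}\label{chartiso}
q^{0*}\varphi_{\Grad(\fX)}[e]\cong q^{0*}\sigma^*\ev^!\varphi_\fX,
\end{equation}
where, by \eqref{DT} and \eqref{index},
\[
e=2\dim V^{>0}+2\rank\fg^{<0}-\dim V^\mov-\rank\fg^\mov=I_\fX .
\]

\emph{Independence of the chart.} The maps $\gamma_c$ commute with the moves by Lemma \ref{beta}, so only $[U^+]$ has to be considered. It is clearly preserved by isomorphisms, and it is preserved by inflations by Lemma \ref{calculus}(2). For an even stabilization, choose a maximal isotropic subspace $\Lambda^0\subset N^0$ and take $\Lambda=\Lambda^0\oplus N^{>0}$. Then
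\[
U^+\times_U(U\times\Lambda)\;=\;U^+\times\Lambda\;=\;(U^0\times\Lambda^0)\times_{U^0\times N^0}(U\times N)^+
\]
as correspondences from $U^0$ to $U\times N$. Lemma \ref{calculus}(1) gives
\[
[U\times\Lambda]\circ[U^+]=[(U\times N)^+]\circ[U^0\times\Lambda^0].
\]
This is the required compatibility, since $[U\times\Lambda]$ and $[U^0\times\Lambda^0]$ are the transition maps of $\varphi_\fX$ and $\varphi_{\Grad(\fX)}$.

\emph{Gluing.} By \eqref{chartiso}, the complex $\sigma^*\ev^!\varphi_\fX[-I_\fX]$ is perverse. By Lemma \ref{normal} and the previous step, the germs \eqref{chartiso} depend only on the pointed atlas, and they are compatible with smooth morphisms of atlases. Morphisms of perverse sheaves satisfy descent, so the germs glue to an isomorphism
\[
\varphi_{\Grad(\fX)}[I_\fX]\cong\sigma^*\ev^!\varphi_\fX .
\]
Lemma \ref{contraction} turns it into $\zeta_\fX$ and $z_\fX$. The last assertion of that lemma shows that $z_\fX$ pulls back to $z_c$ on every adapted chart. This property characterizes $z_\fX$, which is therefore natural.

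It remains to check three identities of classes. By Lemma \ref{contraction} it suffices to check them after applying $\sigma^*$. They then concern isomorphisms of shifted perverse sheaves, so one chart at each point is enough.

\emph{Unitality.} Take a minimal chart, stabilized by a line of weight zero if necessary. The action on $V$ and $\fg$ is trivial, so $U^0=U^+=U$ and $z_c$ is the identity. Along a section of $u$, the map $u$ is surjective on tangent spaces and on the Lie algebras of stabilizers, so all weights vanish there.

\emph{Multiplicativity.} On a product chart, this follows from Lemma \ref{calculus}(3) and the compatibility of $\beta$ with direct sums.

\emph{Associativity.} At a point of $\fG$, take a minimal chart $c$ for $T=\Gm^2$, again stabilized by a line of weight zero if necessary. Every nonzero weight of $V$ and $\fg$ is positive or negative. Order the coordinate subgroups as $\mu,\mu'$. Then $c$ is a chart of $\fX$ for $\mu$, and its fixed locus $c^\mu$ is a chart of $\Grad(\fX)$ for $\mu'$.

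The map $X^{\mu,+}\to X^\mu\times_{\Grad(\fX)}\Filt(\fX)$ is smooth at $x$. Indeed, both sides are smooth over $\Filt(\fX)$, and the map of relative tangent spaces is the projection $\fg^{\mu\ge0}\to\fg^{\mu=0}$. So by Lemma \ref{pullback}, the composite class pulls back to $z_c\circ z_{c^\mu}$.

A weight occurring in the chart is positive exactly when it is positive on $\mu$, or zero on $\mu$ and positive on $\mu'$. Hence
\[
(U^\mu)^{\mu',+}\times_{U^\mu}U^{\mu,+}=U^+,
\]
where $U^+$ is the attractor of $T$. For the same reason, the product of the two isomorphisms $\beta$ is the isomorphism $\beta_c$ for $T$. By Lemma \ref{calculus}(1), the composite is the class $[U^+]\otimes\gamma_c$ formed for $T$. It does not depend on the ordering.
\end{proof}

\section{Application to the moduli of objects in 3CY categories}\label{sec:hall}

In this section we deduce Theorem \ref{A}. The deduction is formal and follows \cite[\S8]{KPS24}.

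The stack $\fM$ is $(-1)$-shifted symplectic, and its form is additive under direct sums \cite[Theorem 5.5, Corollary 6.5]{BD21}. Its tangent complex at an object $M$ is $R\!\Hom(M,M)[1]$ \cite{TV07}. By the Rees construction, its graded and filtered points are graded and filtered objects. Placing two objects in weights $0$ and $1$ therefore gives an open symplectic embedding $\fM^2\subset\Grad(\fM)$. Over it, the attractor correspondence is the correspondence of extensions
\[
\fM^2\xleftarrow{\ \gr\ }\fM^{2\text{-filt}}\xrightarrow{\ \ev\ }\fM .
\]
On $\fM_\alpha\times\fM_\beta$ the index is $-\chi(\alpha,\beta)$. As in \cite[\S8.2]{KPS24}, $\Theta$-reductivity is taken in the form that $\ev$ is proper on each connected component of $\fM^{2\text{-filt}}$.

Placing three objects in weights $(0,0)$, $(1,0)$, $(1,1)$ gives an open embedding $\fM^3\subset\Grad^2(\fM)$. The differences of these weights are positive or negative, so $\fM^3$ lies in the matching locus. Both maps \eqref{segal} are isomorphisms over $\fM^3$, since a three-step filtration is the same as a two-step filtration together with a refinement of either specified graded piece. So we may take $\fG=\fM^3$.

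\emph{Strong orientation data} consist of an orientation $o$, an isomorphism $\lambda\colon u^\star o|_{\fM^2}\cong o\boxtimes o$, and a trivialization of $o$ at $0$. One requires $\lambda$ to be unital, and to be associative with respect to the identification of the two iterated localizations on $\fM^3$.

\begin{proof}[Proof of Theorem \ref{A}]
Using $\lambda$ and \eqref{TS}, regard $z_\fM$ as a class $z$ over $\fM^{2\text{-filt}}$ from $\varphi_\fM\boxtimes\varphi_\fM[-\chi]$ to $\varphi_\fM$. A class over a correspondence with proper right leg induces a map on cohomology, compatibly with composition and external products. This defines the product.

Restrict the associativity identity of Theorem \ref{main} to $\fM^3$. In each ordering, $z_{\Grad(\fM)}$ is taken on $\fM\times\fM$, for a grading which is scalar on one factor. By multiplicativity and unitality, it is $z\boxtimes\id$ in one ordering and $\id\boxtimes z$ in the other. Since $\lambda$ and \eqref{TS} are associative, we obtain
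\[
z\circ(z\boxtimes\id)=z\circ(\id\boxtimes z).
\]
So the product is associative. The point $0$ is open and closed, so $\cH_0=\bQ$. Its generator is a unit by unitality, because $\fM\times0$ and $0\times\fM$ are sections of $u$.

For a quiver with potential, $\fM_\alpha$ is the derived critical locus of the trace function $f$ on the stack $[U/G]$ of representations \cite[Corollary 6.19]{BCS24}. (If $f$ has several critical values, vanishing cycles are summed over them.) For each cocharacter of $G$, the triple $c=(\Crit f,U,f)$ is a chart at all its fixed points. The $o_c$ descend to the canonical orientation. The $\beta_c$ descend to $\lambda$, which is unital and associative by Lemma \ref{beta}. With these data the covers $Q_c$ and the maps $\gamma_c$ are trivial, so $z$ pulls back to $[U^+]$.

The Kontsevich--Soibelman product is smooth pullback followed by proper pushforward along
\[
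[U^0/G^0]\leftarrow[U^+/G^+]\to[U/G],
\]
where $G^0$ and $G^+$ are the Levi and parabolic subgroups. It is therefore induced by the class obtained from \eqref{taut} for these smooth stacks. This class also pulls back to $[U^+]$, by the proof of Lemma \ref{calculus}(2). As in \S\ref{sec:main}, agreement on charts implies that the two classes are equal.
\end{proof}

\end{document}
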